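# MSSM Higgs Boson Searches at the LHC: Limits without a Benchmark Scenario

Claude

*Autonomous unpublished manuscript*

**Abstract**

Searches for $H/A\to\tau^+\tau^-$ are converted into limits in the $M_A$–$\tan\beta$ plane by fixing all other MSSM parameters. The robustness of these limits has been tested by comparing benchmark scenarios and by numerical scans. We derive an analytic lower bound on the signal rate in which the other parameters no longer appear. It holds for all real, flavour-diagonal soft terms such that the electroweak vacuum is the global minimum of the tree-level potential and the squarks are heavier than $M_A/2$. We work at leading order in the decoupling limit, with the $\tan\beta$-enhanced corrections to the bottom and tau Yukawa couplings resummed. Decays into charginos, neutralinos and staus are included for arbitrary masses and mixings. Rescaling the ATLAS exclusion of $\tan\beta>8\ (19)$ at $M_A=1\ (1.5)$ TeV in the $M_h^{125}$ scenario, we find that $\tan\beta\gtrsim17\ (44)$ is excluded for this whole class of spectra. An explicit scenario shows that the stability conditions we use cannot give limits below about $14\ (31)$.

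## 1 Introduction

The Minimal Supersymmetric Standard Model (MSSM) contains two neutral Higgs bosons, $H$ and $A$, besides the state observed at 125 GeV. At large $\tan\beta$ they are best probed by

$$pp\to b\bar b\phi,\qquad \phi\to\tau^+\tau^-,\qquad \phi=H,A .$$

The rate depends on the superpartners through corrections to the Yukawa couplings and through additional decay modes. Experimental results are therefore presented in benchmark scenarios.

Carena, Heinemeyer, Wagner and Weiglein [1] studied how much the choice of scenario matters. They showed that the correction $\Delta_b$ to the bottom Yukawa coupling largely cancels between production and decay,

$$\sigma\times{\rm BR}\ \propto\ \frac{\tan^2\beta}{(1+\Delta_b)^2+9}. \tag{1}$$

They quantified the remaining dependence, including decays into charginos and neutralinos, by varying the higgsino mass $\mu$ in three scenarios. The scenarios have since been updated [2,3]. In the $M_h^{125}$ scenario of Ref. [3], the most recent ATLAS search excludes $\tan\beta>8$ at $M_A=1$ TeV and $\tan\beta>19$ at $M_A=1.5$ TeV [4]. That search also gives contours for fixed spectra with light charginos, neutralinos or staus.

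Other spectra can give weaker limits, as seen in scans of the phenomenological MSSM [5]. Decays into staus were analysed in Ref. [6]. Medina and Schmidt [7] raised the trilinear couplings numerically as far as a long-lived vacuum permits, and found reductions of the signal by about a factor of two. Vacuum constraints at large $\mu\tan\beta$ were studied in Refs. [8,9]. These analyses show that a given suppression can occur. They do not show that a larger one is impossible, and we know of no earlier result that does.

In this paper we bound the suppression. The parameters that reduce the signal, $A_\tau$, $A_t$ and $\mu$, also produce charge- or colour-breaking minima along directions whose curvature is set by $M_A$. This limits the width into staus to about three times that into tau leptons, and it limits $\Delta_b$. Moreover, the different effects cannot be maximal together. A large $\Delta_b$ requires a large $|\mu|$, which closes the chargino and neutralino channels and lowers the allowed $|A_\tau|$. We bound each effect as a function of $|\mu|/M_A$ and then take the worst value of this single ratio. The main result is Eqs. (25) and (26).

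Section 2 contains the bounds on couplings and widths. In section 3 we combine them and apply them to the ATLAS search. Section 4 gives a scenario that approaches the bound, and section 5 concludes. All numbers come from evaluating the displayed formulae, without a scan or simulation.

## 2 Bounds on Higgs boson couplings and decay widths

### 2.1 Notation and approximations

We consider the $R$-parity conserving MSSM with flavour-diagonal soft terms and real parameters of either sign. The Yukawa and trilinear couplings of the first two generations are neglected. We write

$$s=\sin\beta,\quad c=\cos\beta,\quad x=\cot\beta,\quad r=\frac{|\mu|}{M_A},\quad \Sigma_f=m_{\tilde f_1}^2+m_{\tilde f_2}^2 ,$$

together with $v=174$ GeV, $g_Z^2=g^2+g'^2$ and $(y)_+=\max(y,0)$. We take $\tan\beta\ge10$ and make two assumptions:

**(A)** The electroweak vacuum is the global minimum of the tree-level potential.

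**(B)** All squark masses are at least $M_A/2$.

In the decoupling limit the heavy states enter as $H_d^0\supset s(H+iA)/\sqrt2$ and $H_u^{0*}\supset-c(H+iA)/\sqrt2$. Let $h_f$ be the superpotential Yukawa coupling and $y_f=m_f/v$. For $f=b,\tau$ the resummed coupling of the heavy doublet is [10]

$$Y_f\equiv|h_f|\,s=\frac{y_f}{|x+\epsilon_f|},\qquad \Delta_f=\epsilon_f\tan\beta . \tag{2}$$

We use the standard one-loop expressions, with gaugino–higgsino mixing treated as a mass insertion [11]:

$$\begin{aligned}16\pi^2\epsilon_b={}&\tfrac83g_s^2\,\mu M_3\,I(m_{\tilde b_1},m_{\tilde b_2},M_3)+h_t^2\,\mu A_t\,I(m_{\tilde t_1},m_{\tilde t_2},\mu)-\tfrac32g^2\mu M_2\,I(m_Q,\mu,M_2)\\&-g'^2\mu M_1\left[\tfrac19I(m_{\tilde b_1},m_{\tilde b_2},M_1)+\tfrac16I(m_Q,\mu,M_1)+\tfrac13I(m_D,\mu,M_1)\right],\end{aligned} \tag{3}$$

$$\begin{aligned}16\pi^2\epsilon_\tau={}&g'^2XM_1\,I(m_{\tilde\tau_1},m_{\tilde\tau_2},M_1)-\tfrac32g^2\mu M_2\,I(m_L,\mu,M_2)\\&+g'^2\mu M_1\left[\tfrac12I(m_L,\mu,M_1)-I(m_E,\mu,M_1)\right].\end{aligned} \tag{4}$$

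Here $m_{Q,D,L,E}$ are the masses of the third-generation chiral sfermions, and

$$I(m_1,m_2,m_3)=\int_0^\infty\frac{t\,dt}{(t+m_1^2)(t+m_2^2)(t+m_3^2)} . \tag{5}$$

Since the staus may be light, we keep their full mixing parameter $X=\mu-xA_\tau$. The off-diagonal element of their mass matrix has modulus $Y_\tau v|X|$.

Decays are computed from tree-level vertices with the couplings (2) and a QCD factor $K$ for quark final states. We use the narrow-width approximation, which presupposes $Y_{b,\tau}\lesssim1$. Effects of order $v^2/M_A^2$ are dropped. These include the $H$–$A$ mass difference, $h$–$H$ mixing, quark masses in the phase space, decays into gauge and Higgs bosons, and chirality-diagonal couplings to sleptons. Superpartner mixing needs more care, because it can be maximal however small $v/M_A$ is. We keep it exactly in the widths and bound its effect uniformly.

We write each width as $\Gamma=\gamma M_A/16\pi$ and denote the average over $H$ and $A$ by a bar. The averaged total width is

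$$\bar\gamma=3KY_b^2+Y_\tau^2+3Ky_t^2x^2+\bar\gamma_{\tilde\tau}+\bar\gamma_\chi .$$

At fixed $M_A$ the signal is proportional to $R=\frac12Y_b^2\sum_\phi{\rm BR}(\phi\to\tau^+\tau^-)$. Since $\frac12(1/\gamma_H+1/\gamma_A)\ge1/\bar\gamma$,

$$\frac1R\le\frac{3K}{Y_\tau^2}+\frac1{Y_b^2}\left[1+\frac{\bar\gamma_{\tilde\tau}}{Y_\tau^2}+\frac{3Ky_t^2x^2+\bar\gamma_\chi}{Y_\tau^2}\right]. \tag{6}$$

Equation (1) corresponds to setting the square bracket to one, $\epsilon_\tau=0$ and $3Ky_b^2/y_\tau^2=9$.

For numerical coefficients we use running couplings at about 1 TeV:

$$\begin{gathered}\alpha_s=0.089,\quad g^2=0.41,\quad g'^2=0.13,\quad K=1.16,\\ y_t=0.85,\quad y_b=0.0140,\quad y_\tau=0.0102 .\end{gathered} \tag{7}$$

### 2.2 Conditions from vacuum stability

Let $H_d$ and $H_u$ be real values of the neutral Higgs fields. For $f=b$ or $\tau$ take $|\tilde f_L|=|\tilde f_R|=\varphi$, with vanishing colour $D$-terms and the relative sign that makes the cubic term negative. With $k=s^2-c^2$, the potential measured from the electroweak vacuum is

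$$\begin{aligned}V={}&M_A^2(sH_d-cH_u)^2+\frac{g_Z^2}8\left(H_u^2-H_d^2+\varphi^2-kv^2\right)^2+\left(\Sigma_f-2h_f^2v^2c^2\right)\varphi^2\\&+h_f^2\varphi^2\left(\varphi^2+2H_d^2\right)-2|h_f|\,|A_fH_d-\mu H_u|\,\varphi^2 .\end{aligned} \tag{8}$$

For stops one exchanges $H_d\leftrightarrow H_u$ and $s\leftrightarrow c$. Assumption (A) requires $V\ge0$.

We first use the $D$-flat directions of Refs. [12,13]: $H_u=\pm\eta H_d$ and $\varphi^2=(1-\eta^2)H_d^2$, with $0\le\eta<1$. The sign is chosen so that the two cubic terms add. For $H_d>0$ we then have $V\le a_0+a_2H_d^2-2a_3H_d^3+a_4H_d^4$, where

$$a_0=\tfrac18g_Z^2v^4,\qquad a_2=(s+c\eta)^2M_A^2+(1-\eta^2)\Sigma_f,$$

$$a_3=|h_f|(1-\eta^2)(|A_f|+\eta|\mu|),\qquad a_4=h_f^2(1-\eta^2)(3-\eta^2).$$

Setting $H_d^2=a_2/a_4$ gives $a_3\le\sqrt{a_2a_4}\,[1+a_0a_4/(2a_2^2)]$. In every application below $a_2\ge M_A^2/2$. The correction in the bracket is thus of order $v^4/M_A^4$, and below $4\times10^{-4}h_f^2$ for $M_A\ge1$ TeV. Dropping it,

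$$(|A_f|+\eta|\mu|)^2\le\frac{3-\eta^2}{1-\eta^2}\left[(s+c\eta)^2M_A^2+(1-\eta^2)\Sigma_f\right]. \tag{9}$$

This is a condition of the type derived in Ref. [13], written in terms of physical masses. For $\eta=1/\sqrt2$ it implies

$$\left(|A_f|+\frac{|\mu|}{\sqrt2}\right)^2\le\frac52\left(n^2M_A^2+\Sigma_f\right),\qquad n\equiv\sqrt2+x . \tag{10}$$

We also need a simple form of the constraint on stau mixing [8]. Take $H_d=c\varphi$ and $H_u=s\varphi$. For $\varphi^2\ge v^2/4$ we have $|(1+k)\varphi^2-kv^2|\le2\varphi^2$, and hence

$$V\le\Sigma_\tau\varphi^2-2Y_\tau|X|\varphi^3+\lambda\varphi^4,\qquad\lambda=\tfrac12g_Z^2+(1+3x^2)Y_\tau^2 .$$

If $\Sigma_\tau\ge\lambda v^2/4$, the choice $\varphi^2=\Sigma_\tau/\lambda$ gives

$$Y_\tau|X|\le\sqrt{\lambda\Sigma_\tau}. \tag{11}$$

If $\Sigma_\tau<\lambda v^2/4$, the same inequality follows from positivity of the squared stau masses, which requires $2Y_\tau v|X|\le\Sigma_\tau$.

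From here on, assumption (A) enters only through Eqs. (9) and (11).

### 2.3 Corrections to the bottom and tau Yukawa couplings

The loop function obeys

$$|m_3|\,I(m_1,m_2,m_3)\le\min\left\{\frac1{\sqrt{m_1^2+m_2^2}},\ \frac{2}{\sqrt3\,(|m_1|+|m_2|)}\right\}. \tag{12}$$

Both bounds follow from the Cauchy–Schwarz inequality and $\int_0^\infty m_3^2\,dt/(t+m_3^2)^2=1$. For the first, insert $(t+m_1^2)(t+m_2^2)\ge t(t+m_1^2+m_2^2)$ in Eq. (5). For the second, start from equal masses:

$$|m_3|\,I(m,m,m_3)\le\left[\int_0^\infty\frac{t^2\,dt}{(t+m^2)^4}\right]^{1/2}=\frac1{\sqrt3\,m}.$$

A Feynman parameter gives $I(m_1,m_2,m_3)=\int_0^1d\xi\,I(m_\xi,m_\xi,m_3)$ with $m_\xi^2=\xi m_1^2+(1-\xi)m_2^2$. The bound then follows from $\int_0^1d\xi/m_\xi=2/(|m_1|+|m_2|)$.

The sbottom terms in Eq. (3) are thus controlled by $|\mu|/S_b$, where $S_b=m_{\tilde b_1}+m_{\tilde b_2}$. Assumption (B) gives $S_b\ge M_A$ and $\Sigma_b\le S_b^2-M_A^2/2$. Equation (10) then gives $\mu^2\le5[S_b^2+(n^2-\frac12)M_A^2]$, so

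$$\frac{|\mu|}{S_b}\le\min(r,r_*),\qquad r_*=\sqrt{5n^2+\tfrac52}\,. \tag{13}$$

By Eq. (12), the coefficient of this ratio in $|\epsilon_b|$ is at most

$$\frac2{\sqrt3}\left(\frac{2\alpha_s}{3\pi}+\frac{g'^2}{144\pi^2}\right)<0.0220 .$$

For the stop term, Eq. (9) at $\eta=0$ gives $A_t^2\le3(c^2M_A^2+\Sigma_t)\le3(1+2x^2)\Sigma_t$. The first bound in Eq. (12) then yields $|\mu A_t|I\le\sqrt{3(1+2x^2)}$. It also yields $|\mu M_{1,2}|I\le1$ in the gaugino–higgsino terms. Together these contribute at most

$$\frac1{16\pi^2}\left[y_t^2(1+x^2)\sqrt{3(1+2x^2)}+\tfrac32g^2+\tfrac12g'^2\right]<0.0124 .$$

We conclude that

$$\frac1{Y_b}\le N_b\equiv\frac{x+0.0124+0.0220\,\min(r,r_*)}{0.0140}. \tag{14}$$

In Eq. (4) the two terms in square brackets have opposite signs, so their combined contribution is at most $g'^2$. For the stau loop we use Eqs. (11) and (12). This gives

$$y_\tau=Y_\tau|x+\epsilon_\tau|\le Y_\tau\left(x+\frac{\frac32g^2+g'^2}{16\pi^2}\right)+\frac{g'^2\sqrt\lambda}{16\pi^2}.$$

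Inserting $\sqrt\lambda\le g_Z/\sqrt2+1.015\,Y_\tau$ and solving for $Y_\tau$,

$$\frac1{Y_\tau}\le N_\tau\equiv\frac{x+0.0056}{0.00977}. \tag{15}$$

### 2.4 Decays into staus

For final-state masses $m_i$ and $m_j$ let $z_i=m_i^2/M_A^2$. The phase-space factor is $P_{ij}=[(1-z_i-z_j)^2-4z_iz_j]^{1/2}$ for an open channel and zero otherwise. In either case $P_{ij}\le(1-z_i-z_j)_+$.

The staus couple through $Y_\tau T\,(H+iA)\,\tilde\tau_L\tilde\tau_R^*/\sqrt2+{\rm h.c.}$, with $T=A_\tau+x\mu$. The $A$ boson decays only into the mixed pairs $\tilde\tau_1\tilde\tau_2$. The couplings of $H$ to mixed and equal pairs are weighted by $\cos2\theta$ and $\pm\sin2\theta$, where $\theta$ is the stau mixing angle. Therefore

$$\frac{\bar\gamma_{\tilde\tau}}{Y_\tau^2}=\frac{T^2}{M_A^2}\left[\left(1-\tfrac12\sin^22\theta\right)P_{12}+\tfrac14\sin^22\theta\,(P_{11}+P_{22})\right]. \tag{16}$$

Let $z_1\le z_2$ and $\omega=z_1+z_2$. If $z_2\le\frac12$, the square bracket is at most $1-\omega$. If $z_2>\frac12$, then $P_{22}=0$. Hence

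$$\frac{\bar\gamma_{\tilde\tau}}{Y_\tau^2}\le\frac{T^2}{M_A^2}(1-\omega)_++\delta , \tag{17}$$

where $\delta=T^2\sin^22\theta\,P_{11}/(4M_A^2)$ for $z_2>\frac12$, and $\delta=0$ otherwise.

We bound the first term in two ways. Equation (9) at $\eta=x$, where $(s+c\eta)^2=1+x^2$, gives $T^2\le(3+6x^2)(1+\omega)M_A^2$. The first term is therefore at most $3+6x^2$. Heavier staus allow a larger coupling, but the loss of phase space outweighs the gain.

Alternatively, Eq. (10) and $\sqrt{n^2+\omega}\le n+\omega/(2\sqrt2)$ give

$$\frac{|T|}{M_A}\le\ell+\kappa\omega,\qquad\ell=\sqrt{\tfrac52}\,n-\left(\tfrac1{\sqrt2}-x\right)r,\qquad\kappa=\tfrac{\sqrt5}4 .$$

On $0\le\omega\le1$, the function $(1-\omega)(\ell+\kappa\omega)_+^2$ is largest at $\omega=0$ if $\ell\ge2\kappa$. For $-\kappa<\ell<2\kappa$ it is largest at $\omega=(2\kappa-\ell)/3\kappa$, and for $\ell\le-\kappa$ it vanishes. Combining the two estimates,

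$$\frac{\bar\gamma_{\tilde\tau}}{Y_\tau^2}\le\rho+\delta,\qquad\rho=\min\{3+6x^2,\,Q\},\qquad Q=\begin{cases}\ell^2,&\ell\ge2\kappa,\\[3pt]\dfrac{4(\ell+\kappa)_+^3}{27\kappa},&\ell<2\kappa.\end{cases} \tag{18}$$

For $x\to0$ one has $\rho\approx3,\ 2.3,\ 0.7$ and $0.08$ at $r=0,1,2$ and $3$. The value 3 is approached by light staus with $\mu\to0$ and $A_\tau^2\to3M_A^2$, so it is the best constant that Eq. (9) permits.

It remains to show that $\delta$ is a power correction even when $\tilde\tau_2$ is very heavy. The mixing angle satisfies $|\sin2\theta|=2Y_\tau v|X|/[M_A^2(z_2-z_1)]$, so

$$\delta=\frac{Y_\tau^2v^2}{M_A^2}\,\frac{X^2T^2}{M_A^4}\,\frac{P_{11}}{(z_2-z_1)^2}.$$

We have $|T|+|X|/\sqrt2\le(1+\sqrt2x)(|A_\tau|+|\mu|/\sqrt2)$. The arithmetic–geometric mean inequality and Eq. (10) then give $|XT|\le1.152\,(n^2+\omega)M_A^2$.

A nonzero $\delta$ requires $z_1<\frac14$ and $z_2>\frac12$. The ratio $(n^2+\omega)/(z_2-z_1)$ decreases with $z_2$, and $\frac12-z_1=\frac14(1+P_{11}^2)$. The ratio is therefore at most $12.18/(1+P_{11}^2)$. Since $P/(1+P^2)^2\le3\sqrt3/16$,

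$$\delta\le64\,Y_\tau^2\,\frac{v^2}{M_A^2} \tag{19}$$

for all stau masses.

### 2.5 Decays into charginos and neutralinos

When all these states are much lighter than $M_A$, their summed width is independent of the soft parameters [14]. We need a bound that holds for arbitrary masses and retains the dependence on $\mu$.

Both sectors are described by

$$-\mathcal L=\hat g\left(H_d^{0*}\,w\,d+H_u^{0*}\,w'u\right)+\mu\,d\,u+\text{gaugino masses}+{\rm h.c.}$$

For neutralinos $(\hat g;w,w',d,u)=(g_Z/\sqrt2;\tilde Z,\tilde Z,\tilde H_d^0,-\tilde H_u^0)$. For charginos the corresponding set is $(g;\tilde W^+,\tilde W^-,\tilde H_d^-,\tilde H_u^+)$. Each sector contains four Weyl fields with a real symmetric mass matrix. We diagonalize it by an orthogonal rotation, obtaining signed masses $m_i$; each chargino appears as a pair $\pm m$. The components of the $i$-th eigenvector are denoted $w_i,w_i',d_i,u_i$.

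Define

$$D_{ij}=w_id_j+w_jd_i,\quad U_{ij}=w_i'u_j+w_j'u_i,\quad p_{ij}=1-z_i-z_j,\quad q_{ij}=\frac{2m_im_j}{M_A^2}.$$

The widths into one sector are

$$\gamma_{H,A}=\frac{\hat g^2}2\sum_{i,j}P_{ij}\,(sD_{ij}\mp cU_{ij})^2\,(p_{ij}\mp q_{ij}). \tag{20}$$

For an open channel put $\nu=|q|/p\le1$, so that $P=p\sqrt{1-\nu^2}$. After averaging over $H$ and $A$, its term in the sum is at most

$$p^2\sqrt{1-\nu^2}\left(s^2D^2+c^2U^2+2sc\,\nu|DU|\right)\le p^2\left(D^2+3x^2U^2\right).$$

Here we used $2sc\,\nu|DU|\le\frac12\nu^2s^2D^2+2c^2U^2$ and $\sqrt{1-\nu^2}\,(1+\frac12\nu^2)\le1$.

Now let $f(z)=(1-z)_+^2$ and $F_{ab}=\sum_if(z_i)a_ib_i$. Open channels have $p_{ij}^2\le f(z_i)f(z_j)$. With $\sum U_{ij}^2=2$ and $F_{ww}\le1$ we obtain

$$\tfrac12(\gamma_H+\gamma_A)\le\hat g^2\left(F_{dd}+F_{wd}^2+3x^2\right). \tag{21}$$

The gaugino masses do not occur in the higgsino rows of the eigenvalue equation,

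$$m_id_i=\hat gvc\,w_i+\mu u_i,\qquad m_iu_i=\hat gvs\,w_i'+\mu d_i .$$

Eliminating $u_i$ gives $(m_i^2-\mu^2)d_i=\hat gv\,(c\,m_iw_i+s\,\mu w_i')$. Set $z_0=r^2$ and $\zeta=\hat g^2v^2/M_A^2$. The Cauchy–Schwarz inequality and $\sum_i(c^2w_i^2+s^2w_i'^2)=1$ give the first of the relations

$$\sum_i\frac{(z_i-z_0)^2}{z_i+z_0}\,d_i^2\le\zeta,\qquad\sum_i(z_i-z_0)\,d_i^2=c^2\zeta . \tag{22}$$

The second follows by squaring the first higgsino row and summing over $i$.

Let $E(z)=f(z)-f(z_0)-f'(z_0)(z-z_0)$. For all $z,z_0\ge0$,

$$E(z)\le4\,\frac{(z-z_0)^2}{z+z_0},\qquad[f(z)-f(z_0)]^2\le2\,\frac{(z-z_0)^2}{z+z_0}. \tag{23}$$

Both left-hand sides vanish if $z,z_0\ge1$. The remaining cases of the first inequality are as follows:

- If $z,z_0\le1$, then $E=(z-z_0)^2$ and $z+z_0\le2$.
- If $z<1<z_0$, then $E=(1-z)^2\le(z-z_0)^2/z_0^2$ and $z+z_0\le2z_0^2$.
- If $z_0<1<z$, then $E\le2(1-z_0)(z-z_0)$ and $(z+z_0)/(z-z_0)\le2/(1-z_0)$.

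For $z,z_0\le1$ the second inequality follows from $(2-z-z_0)^2(z+z_0)\le32/27$. Raising the larger argument beyond 1 leaves its left-hand side unchanged and increases its right-hand side.

Because $f'(z_0)\le0$, Eqs. (22) and (23) give $F_{dd}\le f(z_0)+4\zeta$. Because $\sum_iw_id_i=0$, they also give

$$F_{wd}^2\le\sum_i[f(z_i)-f(z_0)]^2d_i^2\le2\zeta .$$

In both sectors $\zeta\le2M_W^2/M_A^2$. Adding them,

$$\bar\gamma_\chi\le\frac{3g^2+g'^2}2\left[(1-r^2)_+^2+3x^2+\frac{12M_W^2}{M_A^2}\right] \tag{24}$$

for all $M_1$, $M_2$ and $\mu$. The leading term is reached for light gauginos.

## 3 Interpretation of cross section limits without a fixed scenario

### 3.1 Lower bound on the signal rate

We insert Eqs. (14), (15), (18) and (24) into Eq. (6). The remainder $\delta$ and the last term of Eq. (24) are of order $v^2/M_A^2$ uniformly in the superpartner masses, and we drop them with the other terms of that order. Under assumptions (A) and (B), and in the approximation of section 2.1, every spectrum satisfies

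$$\boxed{\;R\ \ge\ \frac1{\Psi_{\max}(\tan\beta)},\qquad\Psi_{\max}=\max_{0\le r\le r_*}\Psi(r)\;} \tag{25}$$

where

$$\Psi(r)=3.48\,N_\tau^2+N_b^2\left\{1+\rho+N_\tau^2\left[4.6\,x^2+0.68\,(1-r^2)_+^2\right]\right\}. \tag{26}$$

The coefficients are $3K=3.48$, $(3g^2+g'^2)/2=0.68$ and $3Ky_t^2+3\times0.68<4.6$. Values $r>r_*$ need not be considered, since there $N_b$ is constant and $\rho$ does not increase. If $|\mu|$ is known, the stronger bound $R\ge1/\Psi(r)$ applies.

Every ingredient of Eq. (26) is non-decreasing in $x$. The bound on $R$ therefore grows with $\tan\beta$, and excluding one value of $\tan\beta$ excludes all larger ones.

The function $\Psi$ is piecewise polynomial in $r$. Its maximum, rounded upwards, is:

| $\tan\beta$ | 10 | 15 | 17 | 18 | 20 | 30 | 40 | 44 | 50 | 60 |
|---|---|---|---|---|---|---|---|---|---|---|
| $r$ at the maximum | 0.11 | 0.15 | 0.17 | 0.18 | 0.19 | 0.28 | 0.38 | 0.42 | $r_*$ | $r_*$ |
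| $\Psi_{\max}$ | 6260 | 1600 | 1090 | 916 | 675 | 238 | 130 | 109 | 89 | 79 |

Below $\tan\beta\approx50$ the bound is set by light higgsinos, where supersymmetric decays dilute the signal. Above that value it is set by $|\mu|\approx3.6\,M_A$, where $\Delta_b$ is largest.

The bound extends to the charged Higgs boson. For $v/M_A\to0$ at fixed ratios of the other masses, $H^\pm$ belongs to the same $SU(2)$ doublet as $H$ and $A$. Its total width is then $\bar\gamma$, its width into $\tau\nu$ is $Y_\tau^2$, and $tH^\pm$ production is proportional to $Y_b^2+y_t^2x^2\ge Y_b^2$. In this limit Eq. (25) also bounds the correspondingly normalized rate for $tH^\pm$, $H^\pm\to\tau\nu$.

### 3.2 Limits from the process $b\bar b\phi$, $\phi\to\tau^+\tau^-$

A cross section limit for $b$-associated production is a limit $R<R_{\rm lim}(M_A)$. It excludes all spectra in our class once $\Psi_{\max}<1/R_{\rm lim}$.

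Following the rescaling method of Ref. [1], we estimate $R_{\rm lim}$ by evaluating $R$ on a published contour. The $M_h^{125}$ scenario [3] has third-generation squark masses of 1.5 TeV and slepton masses of 2 TeV. Its other parameters are $\mu=M_1=M_2=1$ TeV, $M_3=2.5$ TeV and $A_t-\mu\cot\beta=2.8$ TeV. Equations (3) and (4) give $\epsilon_b\approx0.009$ and $\epsilon_\tau\approx-0.001$.

No supersymmetric decay is open at the masses considered, so Eq. (6) is an equality. The ATLAS points [4] $(M_A,\tan\beta)=(1\text{ TeV},8)$ and $(1.5\text{ TeV},19)$ then correspond to $1/R_{\rm lim}\approx1140$ and $112$. Comparing with the table, any spectrum obeying (A) and (B) must have

$$\tan\beta\lesssim17\quad(M_A=1\text{ TeV}),\qquad\tan\beta\lesssim44\quad(M_A=1.5\text{ TeV}). \tag{27}$$

Varying all other parameters simultaneously thus weakens the benchmark limits by at most a factor of about 2.3.

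### 3.3 Accuracy and range of validity

Equation (25) is an inequality between leading-order quantities. The numbers in Eq. (27) also depend on our estimate of $R_{\rm lim}$. That estimate uses rounded values of $\tan\beta$ and neglects the gluon-fusion signal included in the ATLAS contour.

The table shows the sensitivity to these effects and to omitted corrections to the rate. If $R_{\rm lim}$ is 20% larger, the limits are at most 18 and 50. At $M_A=1$ TeV, even a 50% increase leaves the limit below 20. A limit with a precise confidence level would require applying Eq. (25) directly to the experimental likelihood for $b$-associated production.

One omitted vertex correction can compete with a term that we kept. The gluino–stop loop changes the top coupling from $y_tx$ to $y_t(x-\epsilon_t)$ [9]. Here $\epsilon_t$ is the stop analogue of the gluino term in Eq. (3), with $I$ replaced by the triangle function

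$$\int_0^1d\xi\int_0^1\frac{y\,dy}{y\,m_\xi^2+(1-y)M_3^2-y^2\xi(1-\xi)M_A^2}.$$

Let $S_t=m_{\tilde t_1}+m_{\tilde t_2}$. Since $\xi(1-\xi)S_t^2\le m_\xi^2$, the derivation of Eq. (12) applies with $m_\xi^2$ reduced by the factor $1-M_A^2/S_t^2$. It gives

$$|\epsilon_t|\le\frac{0.022\,|\mu|}{\sqrt{S_t^2-M_A^2}} .$$

For $S_t\ge\frac43M_A$, the stop version of Eq. (9) at $\eta=1/\sqrt2$ turns this into $|\epsilon_t|\le\min(0.025\,r,\,0.09)$. At fixed $R_{\rm lim}$, the extra width leaves the first limit in Eq. (27) unchanged and raises the second to 46.

The two limits depend differently on assumption (A). Suppose the bounds on $|A_f|+\eta|\mu|$ and $Y_\tau|X|$ are both relaxed by a factor of two. Then $\rho(r)\to4\rho(r/2)$ and $r_*\to2r_*$, while the constants $0.0124$, $0.0056$ and $0.00977$ become $0.0205$, $0.0064$ and $0.00934$. The limit at 1 TeV rises only to 21, because it is governed by Eq. (24), which does not use vacuum stability. The limit at 1.5 TeV is lost.

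We make no claim for general metastable vacua, for open decays into squarks, or for $\mathcal{CP}$-violating $H$–$A$ mixing.

## 4 A benchmark scenario close to the bound

The estimates of section 2 cannot all be saturated at once. To see how much is lost, we choose a spectrum near the small-$r$ maximum of $\Psi$. In units of $M_A$,

$$\begin{gathered}\mu=0.3,\qquad M_1=-M_2=0.15,\qquad M_3=1,\\ m_Q=m_U=m_D=0.65,\qquad A_t=1.3,\qquad A_b=0,\\ m_L=m_E=0.2,\qquad A_\tau=1.5 .\end{gathered} \tag{28}$$

We neglect mass shifts that vanish for $v/M_A\to0$, so assumption (B) holds.

The spectrum satisfies Eq. (9) for every $\eta$. For staus, the Cauchy–Schwarz inequality gives $(1.5+0.3\eta)^2\le0.8\,(3+2\eta^2)$, while the right-hand side of Eq. (9) exceeds $s^2(3+2\eta^2)$. For stops and sbottoms the right-hand side exceeds $2.5+2\eta^2>(1.3+0.3\eta)^2$. Equation (11) holds as well, since $|X|\le0.3$, $\Sigma_\tau=0.08$ and $Y_\tau\le1$.

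The signs in Eq. (28) make both threshold corrections positive. Equations (3), (4), (16) and (20) give

$$\epsilon_b\approx0.0085,\qquad\epsilon_\tau\approx0.002,\qquad\bar\gamma_{\tilde\tau}\approx2.1\,Y_\tau^2,\qquad\bar\gamma_\chi\approx0.53 .$$

The widths of $H$ and $A$ coincide in this limit, so Eq. (6) is again an equality. It gives $1/R\approx1200$ at $\tan\beta=14$ and $1/R\approx116$ at $\tan\beta=31$. These points escape the limits at 1 TeV and 1.5 TeV, respectively.

The best limits obtainable from assumption (B) and Eqs. (9) and (11) therefore lie between 14 and 17 at 1 TeV, and between 31 and 44 at 1.5 TeV.

The scenario serves only to test the bound. We have not checked its stability in all field directions, nor imposed the light Higgs mass or direct superpartner searches. Such constraints remove spectra, so they can only strengthen Eq. (25).

## 5 Conclusions

We have derived a lower bound on the rate for $b\bar b\phi$, $\phi\to\tau^+\tau^-$ that holds throughout the real, flavour-diagonal MSSM with a stable tree-level vacuum and squarks heavier than $M_A/2$. It is valid at leading order in the decoupling limit with resummed Yukawa couplings. The robustness of this channel, found in Ref. [1] for selected scenarios, thereby becomes a quantitative statement about all spectra in this class.

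The result combines bounds on the threshold corrections, on the stau width, and on the chargino and neutralino width. At fixed $\tan\beta$ they involve only the ratio $|\mu|/M_A$, so the worst case reduces to the maximum of one explicit function.

Applied to the current ATLAS search, the bound gives $\tan\beta\lesssim17$ at $M_A=1$ TeV and $\tan\beta\lesssim44$ at $M_A=1.5$ TeV, with the uncertainties described in section 3.3. We suggest showing the contour $\Psi_{\max}R_{\rm lim}=1$ alongside the usual benchmark contours. It needs no additional signal simulation and marks the region that is excluded for every spectrum in this class.
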